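# The whole lower tail of the range of a planar random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every centred planar random walk with finite variance, we prove a single asymptotic formula for the logarithm of the entire lower tail of the range. It extends the large deviation theorem of Liu and Vogel to a class of walks that we show to be exactly optimal. It also closes the gap between that theorem and the moderate deviation theorem of Bass, Chen and Rosen. On the scale of the mean we treat, more generally, every walk on $\mathbb Z^d$ attracted to a nondegenerate symmetric $\alpha$-stable law with $\alpha\le d$.

## 1. Introduction

Let $S_n=X_1+\dots+X_n$ have i.i.d. steps whose support generates the group $\mathbb Z^d$. This is only a normalisation, and periodic walks are allowed. Put
$$S[0,n)=\{S_0,\dots,S_{n-1}\},\qquad R_n=|S[0,n)|,\qquad r_n=\mathbb ER_n .$$
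Our main hypothesis is

**(V)** $d=2$, $\mathbb EX_1=0$ and $\mathbb E|X_1|^2<\infty$.

Let $\Gamma$ be the covariance matrix and $c_\Gamma=2\pi\sqrt{\det\Gamma}$. Then $r_n\sim c_\Gamma n/\log n$, and $R_n$ fluctuates on the scale $n/\log^2n$ [LG]. Define
$$\chi(u)=\inf\Big\{\|\nabla\phi\|_2^2:\ \phi\in H^1(\mathbb R^2),\ \|\phi\|_2=1,\ \int(1-e^{-\phi^2})\le u\Big\}.$$
By [BBH, Theorems 3 and 4], $\chi$ is continuous on $(0,\infty)$, positive on $(0,1)$ and zero on $[1,\infty)$, and
$$\lim_{u\downarrow0}u\chi(u)=\lambda_*,\qquad \lim_{u\uparrow1}\frac{\chi(u)}{1-u}=2\mu_* .\tag{1.1}$$
Here $\lambda_*$ is the first Dirichlet eigenvalue of $-\Delta$ on the disc of area one, and $\mu_*=\inf\{\|\nabla\phi\|_2^2:\|\phi\|_2=\|\phi\|_4=1\}$.

### Previous results

The best results that I know of are the following.

* **Scale of the mean.** Liu and Vogel [LV] proved
$$\frac1{\log n}\log\mathbb P\big(R_n\le bn/\log n\big)\to-\frac1{4\pi}\chi\Big(\frac b{2\pi}\Big)$$
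for symmetric aperiodic walks with identity covariance and a finite superpolynomial moment. This follows the Wiener sausage theorem of van den Berg, Bolthausen and den Hollander [BBH].
* **Moderate deviations.** For symmetric walks satisfying (V), Bass, Chen and Rosen [BCR, Theorem 1.5] proved
$$\frac1{b_n}\log\mathbb P\Big(r_n-R_n\ge\lambda\frac{nb_n}{\log^2n}\Big)\to-\frac{\lambda\mu_*}{(2\pi)^2\sqrt{\det\Gamma}}\qquad(\lambda>0),\tag{1.2}$$
provided that $b_n\to\infty$ and $b_n=o((\log n)^{1/5})$.
* **Far below the mean.** The constant $\lambda_*$ goes back to Donsker and Varadhan [DV2]. See [BBH, §1.2] for the Wiener sausage extensions by Bolthausen and Sznitman.
* **Dimension $d\ge3$.** Phetpradap [Ph] treated simple random walk on the scale of the mean; see also [AS, EP]. It is remarked in [LV] that this extends to steps with all exponential moments.

Upward deviations in the plane are studied in [BCR, PV].

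### New results

**Theorem 1.** *Assume (V). If $m_n\to\infty$ and $(r_n-m_n)\log^2n/n\to\infty$, then*
$$\log\mathbb P(R_n\le m_n)\sim-\frac{\log n}{4\pi}\,\chi\Big(\frac{m_n}{r_n}\Big).$$

The second condition says only that $m_n$ lies below the window of typical fluctuations. By (1.1), Theorem 1 gives (1.2) **for all $b_n\to\infty$ with $b_n=o(\log n)$**, without symmetry. This fills the gap between [BCR] and [LV], and is new even for simple random walk.

The hypothesis cannot be weakened.

**Theorem 2.** *For every walk whose steps generate $\mathbb Z^2$, and every $b>0$,*
$$\lim_{n\to\infty}\frac1{\log n}\log\mathbb P\Big(R_n\le\frac{bn}{\log n}\Big)=\begin{cases}-\frac1{4\pi}\chi(b/c_\Gamma)&\text{if (V) holds,}\\ -\infty&\text{otherwise.}\end{cases}$$

For heavier tails the scale and the speed change. Consider the hypothesis

**(S)** $S_n/a_n\Rightarrow Y_1$, where $Y$ is a symmetric $\alpha$-stable Lévy process in $\mathbb R^d$ with $0<\alpha\le\min(2,d)$, $\mathbb Ee^{i\xi\cdot Y_s}=e^{-s\Theta(\xi)}$, and $\Theta(\xi)>0$ for $\xi\ne0$.

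The walk itself need not be symmetric. Let $\mathcal E(\phi)=\int\Theta|\hat\phi|^2$, with the unitary Fourier transform, be the Dirichlet form of $Y$.

**Theorem 3.** *Assume (S), and choose integers $T_n$ with $a_{T_n}^d\sim r_n$. For $0<u<1$,*
$$\lim_{n\to\infty}\frac{T_n}n\log\mathbb P(R_n\le ur_n)=-\inf\Big\{\mathcal E(\phi):\|\phi\|_2=1,\ \int_{\mathbb R^d}(1-e^{-\phi^2})\le u\Big\}\in(-\infty,0).$$

This includes all centred finite-variance walks in $d\ge3$. The speed $n/T_n$ has order $n^{1-\alpha/d}$ if $a_n=n^{1/\alpha}$ and $\alpha<d$. It has order $\log n\log\log n$ for planar walks with $a_n=\sqrt{n\log n}$.

### Method

As in [BBH], we compare the range with a functional of a skeleton of the walk. The comparison in [BBH, LV] conditions on the skeleton and uses Talagrand's inequality and estimates for bridges. We use an exact Lindeberg-type identity instead. Its error term would be a martingale, except that the integrand depends on the future. The main point is that the relevant information about the future can be guessed from a list of polynomial size.

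Compensating the range by hitting probabilities is in the spirit of [AS]. The dyadic decomposition in Lemma 6 comes from [LG, BCR]. Section 5 adapts arguments of [DV1] and the torus folding of [DV2, BBH].

## 2. Preliminaries

### Hitting probabilities

Write
$$p_i(x)=\mathbb P(S_i=x),\quad g_s=\sum_{i<s}p_i(0),\quad q_i=\mathbb P(S_1,\dots,S_i\ne0),\quad w_s(x)=\mathbb P(x\in S[0,s)).$$
Decomposing at the last and at the first visit to $x$ gives, respectively,
$$w_s(x)=\sum_{i<s}q_{s-1-i}\,p_i(x),\qquad r_s=\sum_xw_s(x)=\sum_{i<s}q_i,\tag{2.1}$$
$$\sum_{i<s}p_i(x)\le w_s(x)\,g_s\le\sum_{i<2s}p_i(x).\tag{2.2}$$
By the strong Markov property,
$$\mathbb P(x_1,\dots,x_m\in S[0,s))\le\sum w_s(x'_1)\,w_s(x_2'-x_1')\cdots w_s(x_m'-x_{m-1}'),\tag{2.3}$$
where the sum runs over the $m!$ reorderings $(x_1',\dots,x'_m)$.

For $f,w\ge0$ on $\mathbb Z^d$, let $[f]_w=\sup_z\sum_xw(x-z)f(x)$. For $W=z+S[0,s)$, (2.3) gives Kac's moment bound
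$$\mathbb E\langle f,1_W\rangle^m\le m!\,[f]_{w_s}^{m-1}\,\mathbb E\langle f,1_W\rangle .\tag{2.4}$$

We use the following standard consequences of (S). The sequence $a_n$ is regularly varying with index $1/\alpha$. The density $\mathfrak p_s$ of $Y_s$ is continuous and strictly positive. The differences of the steps generate a subgroup of some finite index $\omega$, and $S_i$ lies in a coset $\Lambda_i$ that cycles through all $\omega$ cosets. The local limit theorem [Rv] states that
$$\sup_{x\in\Lambda_i}\big|a_i^dp_i(x)-\omega\,\mathfrak p_1(x/a_i)\big|\to0 .$$
In particular $\|p_i\|_\infty\le Ca_i^{-d}$. Together with Karamata's theorems this gives (see [LGR, §2])
$$g_n\text{ is slowly varying},\qquad q_n\sim1/g_n,\qquad r_n\sim n/g_n=o(a_n^d).\tag{2.5}$$

Hypothesis (V) implies (S) with $a_n=\sqrt n$. In that case also $p_i(x)\le C/(1+i+|x|^2)$. Indeed, if $S_i=x$, then one half of the walk has displacement at least $|x|/2$. Apply Chebyshev's inequality to that half and the bound $C/i$ to the other half. Hence, by (2.2), for $s\ge2$,
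$$w_s(x)\le\frac C{\log s}\log\Big(1+\frac s{1+|x|^2}\Big),\qquad\|w_s\|_2^2\le\frac{Cs}{\log^2s}.\tag{2.6}$$

### The main proposition

For an integer sequence $T=T_n$, put
$$k=n/T,\qquad a=a_T,\qquad\rho=r_n/a^d .$$
We treat two regimes together.

* **Regime I.** (S) holds and $\rho\to1$. Then $k\to\infty$ by (2.5). Put $\psi(v)=v-1+e^{-v}$ and $\beta_*=1$.
* **Regime II.** (V) holds, $a=\sqrt T$, $k\to\infty$ and $k=o(\log n)$. Then $\rho\to0$. Put $\psi(v)=v^2/2$ and $\beta_*=\infty$.

Let $\Psi(f)=\int_{\mathbb R^d}\psi(f)$ and
$$J(\beta)=\inf\{\mathcal E(\phi):\|\phi\|_2=1,\ \Psi(\phi^2)\ge\beta\}.$$

**Proposition 4.** *In both regimes, if $\beta_n\to\beta\in(0,\beta_*)$, then*
$$\frac1k\log\mathbb P\big(r_n-R_n\ge\beta_n\,\rho\,r_n\big)\to-J(\beta).$$

Sections 3–5 prove this proposition.

## 3. Blocks

Fix a small $\varepsilon>0$. We always let $n\to\infty$ first, and inequalities are asserted for small $\varepsilon$ and $n\ge n_0(\varepsilon)$. The constants $c,C$, and those implicit in $\asymp$, do not depend on $n$ or $\varepsilon$. Constants $C_\varepsilon$ may depend on $\varepsilon$. An event is *negligible* if
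$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1k\log\mathbb P(\text{event})=-\infty .$$

Set
$$K=\lceil k/\varepsilon\rceil,\qquad t=\lfloor n/K\rfloor\sim\varepsilon T,\qquad r=r_t,\qquad h=w_t,\qquad\sigma=\rho r .$$
In both regimes $g_t\sim g_n$. In Regime II this holds because $\log t\sim\log n$. In Regime I, Potter's bound gives
$$g_n-g_T\le Ca^{-d}\sum_{T\le i<n}(T/i)^{1/2}=o(n/a^d)=o(g_n),$$
and $g_t\sim g_T$ by slow variation. Therefore
$$Kr\sim r_n,\qquad K\sigma\sim\rho r_n=\rho^2a^d,\qquad\sigma\to\infty.\tag{3.1}$$
In Regime II we write $\gamma=1/\log n$, so that
$$r\asymp\gamma t,\qquad\rho\asymp k\gamma,\qquad\sigma\asymp k\gamma^2t.\tag{3.2}$$

Define
$$z_j=S_{(j-1)t},\quad W_j=\{S_i:(j-1)t\le i<jt\},\quad A_j=W_1\cup\dots\cup W_j,\quad h_j=h(\cdot-z_j).$$
Let $\mathcal F_j$ be generated by the first $jt$ steps. Then $z_j$ is $\mathcal F_{j-1}$-measurable and $\mathbb E[1_{W_j}\mid\mathcal F_{j-1}]=h_j$.

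**Lemma 5.** *Let $f_j:\mathbb Z^d\to[0,1]$ be $\mathcal F_{j-1}$-measurable, and let $b>0$. Then*
$$\mathbb P\Big(\max_{j\le K}[f_j]_h\le b,\ \Big|\sum_{j\le K}\langle f_j,1_{W_j}-h_j\rangle\Big|\ge\varepsilon^{1/3}Kb\Big)\le2\exp(-\varepsilon^{-1/3}k/8).$$

*Proof.* Replace $f_j$ by $0$ whenever $[f_j]_h>b$. For $|\lambda|\le1/(2b)$, expanding the exponential and using (2.4) gives
$$\mathbb E\big[e^{\lambda\langle f_j,1_{W_j}\rangle}\mid\mathcal F_{j-1}\big]\le\exp\big(\lambda\langle f_j,h_j\rangle+2\lambda^2b^2\big).$$
Iterate, and apply Chebyshev's inequality with $\lambda=\pm\varepsilon^{1/3}/(4b)$. The resulting bound is $2\exp(-\varepsilon^{2/3}K/8)$. ∎

**Lemma 6.** *We have $Kr-r_n=o(K\sigma)$, and the event $\big\{\big|\sum_{j\le K}|W_j|-Kr\big|>\varepsilon^{1/4}K\sigma\big\}$ is negligible.*

*Proof.* In Regime I, use (3.1) and Lemma 5 with $f_j=1$ and $b=r$. Now consider Regime II.

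*Overlaps.* Split a time interval $I$ of length at most $s$ into two nonempty intervals. Let $O_I$ be the number of sites visited during both. Seen from the splitting point, the two ranges are contained in independent copies of $-S[0,s)$ and $S[0,s)$. By Cauchy–Schwarz, (2.3) and (2.6),
$$\mathbb EO_I^m\le\sum_{x_1,\dots,x_m}\mathbb P(x_1,\dots,x_m\in S[0,s))^2\le(m!)^2\Big(\frac{Cs}{\log^2s}\Big)^m.\tag{3.3}$$
Bisect the collection of $K$ blocks repeatedly, and use (3.3) with $m=1$ at each of the $\lceil\log_2K\rceil$ levels. This gives
$$0\le Kr-r_{Kt}\le Cn\gamma^2\log K=o(K\sigma).$$
Since $0\le n-Kt<K$, the first claim follows.

*Moments of the range.* Bisect $[0,t)$ repeatedly, down to single times. Then $R_t=t-\sum_IO_I$. At depth $l$ there are at most $2^l$ independent terms, whose intervals have length at most $t_l=\lceil t2^{-l}\rceil$. Only depths with $t_l\ge2$ occur.

For even $m$, expand the $m$-th moment of the centred sum at depth $l$. Only multi-indices $(m_I)$ with no entry equal to $1$ contribute, and there are at most $2^m2^{lm/2}$ of them. By (3.3), each contributes at most
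$$\frac{m!}{\prod m_I!}\prod(m_I!)^2\Big(\frac{2Ct_l}{\log^2t_l}\Big)^m\le(m!)^2\Big(\frac{2Ct_l}{\log^2t_l}\Big)^m .$$
Hence
$$\|R_t-r\|_{L^m}\le Cm^2\sum_l2^{l/2}\frac{t_l}{\log^2t_l}\le Cm^2\gamma^2t .$$
So the i.i.d. variables $V_j=\big||W_j|-r\big|/(\gamma^2t)$ satisfy $\mathbb Ee^{2c_0\sqrt{V_j}}\le2$ for some constant $c_0>0$.

*Conclusion.* By (3.2), the event in the lemma implies $\sum V_j\ge c\varepsilon^{1/4}Kk$. The terms with $V_j\le\sqrt k$ contribute $o(Kk)$. By subadditivity of the square root, the event therefore implies
$$\sum_j\sqrt{V_j}\,1\{V_j>\sqrt k\}\ge c\,\varepsilon^{-3/8}k .$$
Since $\mathbb E\exp\big(c_0\sqrt{V_1}\,1\{V_1>\sqrt k\}\big)\to1$, this has probability at most $\exp(-c\varepsilon^{-3/8}k+o(K))$. ∎

### Smoothing the hitting probability

Let $G=\varepsilon^{-1}\int_0^\varepsilon\mathfrak p_s\,ds$, which is a probability density.

**Lemma 7.** *The function $y\mapsto a^dh(\lfloor ay\rfloor)/r$ converges to $G$ in $L^1(\mathbb R^d)$. In Regime II it also converges uniformly outside every neighbourhood of $0$.*

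*Proof.* Fix $\eta\in(0,1/2)$. The weights in (2.1) satisfy $q_{t-1-i}\ge q_t$ and $\sum_{i<t}(q_{t-1-i}-q_t)=o(r)$. By the local limit theorem, the contribution of the indices $i\ge\eta t$ therefore converges uniformly to $\varepsilon^{-1}\int_{\eta\varepsilon}^\varepsilon\mathfrak p_s(y)\,ds$.

Letting $\eta\to0$ shows that the pointwise lower limit is at least $G$. All these functions are probability densities, so $L^1$ convergence follows as in Scheffé's lemma. In Regime II, the bound $p_i(x)\le C/|x|^2$ shows that the indices $i<\eta t$ contribute at most $C\eta/|y|^2$. This gives the uniform convergence. ∎

Choose a smooth compactly supported $\theta=\theta_\varepsilon\ge0$, independent of $n$, with
$$\int\theta\le1,\qquad\|\theta-G\|_1<\varepsilon .$$
In Regime II we make a specific choice: $\theta$ is $G$ times a smooth $[0,1]$-valued cutoff. The cutoff equals $1$ on $\{\varepsilon^{3/2}/2\le|y|\le1\}$ and is supported in $\{\varepsilon^{3/2}/4\le|y|\le2\}$. The Gaussian bound
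$$G(y)\le C\varepsilon^{-1}\int_0^1s^{-1}e^{-c|y|^2/(\varepsilon s)}\,ds$$
shows that this choice is admissible for small $\varepsilon$, and that $\|\theta\|_2\le C\varepsilon^{-1/2}$.

Put $\tilde h(x)=ra^{-d}\theta(x/a)$. By Lemma 7 and (3.1),
$$\|h-\tilde h\|_1\le\varepsilon r,\qquad\|\tilde h\|_\infty\le C_\varepsilon\rho/K.\tag{3.4}$$
In Regime II, Lemma 7 and the Gaussian bound also give
$$\tilde h(x)\le\frac{C\gamma\log(1/\varepsilon)}{1+|x|^2/t}\,1\{|x|\le2\sqrt T\},\qquad|h-\tilde h|(x)\le\varepsilon^2\gamma\ \text{ for }|x|\ge\varepsilon\sqrt t.\tag{3.5}$$
Finally, let
$$\tilde h_j=\tilde h(\cdot-z_j),\qquad H_j=\sum_{l\le j}\tilde h_l,\qquad H=H_K,\qquad L=\frac1K\sum_{j\le K}\delta_{z_j/a}.$$
Then
$$H(x)=Kra^{-d}\,(\theta*L)(x/a),\qquad Kra^{-d}\sim\rho.\tag{3.6}$$

### The walk does not clump

**Lemma 8.** *Outside a negligible event,*
$$\|\min(1,H)\|_\infty\le\varepsilon^{-1/4}\rho,\qquad[1_{A_K}]_h\le\varepsilon^{-1/4}\sigma,\qquad[1_{A_K}]_{|h-\tilde h|}\le\varepsilon^{1/2}\sigma.\tag{3.7}$$

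*Proof.* In Regime I these bounds hold surely, by (3.4) and $\rho\to1$. Consider Regime II, and use the Orlicz norm $\|Z\|_*=\inf\{b>0:\mathbb Ee^{|Z|/b}\le2\}$.

Suppose that nonnegative variables $\Xi_Q$ satisfy $\mathbb E\Xi_Q^m\le m!\,b^{m-1}\mathbb E\Xi_Q$ for all $m\ge1$. Then
$$\mathbb E e^{\max_Q\Xi_Q/(2b)}\le1+\sum_Q\mathbb E\big(e^{\Xi_Q/(2b)}-1\big)\le1+b^{-1}\sum_Q\mathbb E\Xi_Q .$$
By Jensen's inequality,
$$\big\|\max_Q\Xi_Q\big\|_*\le Cb\log\Big(2+b^{-1}\sum_Q\mathbb E\Xi_Q\Big).\tag{3.8}$$

Let $W=S[0,T)$. For dyadic $1\le\ell\le\sqrt T$, let $M_\ell=\max_Q|W\cap Q|$, the maximum being over a grid of squares of side $\ell$. By (2.6), $[1_Q]_{w_T}\le C\gamma\ell^2\log(eT/\ell^2)$. So (2.4) and (3.8) give
$$\|M_\ell\|_*\le C\gamma\ell^2\log^2(eT/\ell^2),\qquad\big\||W|\big\|_*\le C\gamma T .$$
Decomposing into dyadic annuli and using (2.6) and (3.5),
$$[1_W]_h\le C\gamma\sum_{\ell\le\sqrt T}\log(1+t/\ell^2)\,M_\ell+C\varepsilon\gamma|W|,$$
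$$[1_W]_{|h-\tilde h|}\le C\gamma\sum_{\ell\le2\varepsilon\sqrt t}\log(1+t/\ell^2)\,M_\ell+\varepsilon^2\gamma|W| .$$
Summing over dyadic $\ell$ yields
$$\big\|[1_W]_h\big\|_*\le C\gamma^2t\log^3(1/\varepsilon),\qquad\big\|[1_W]_{|h-\tilde h|}\big\|_*\le C\varepsilon\gamma^2t.\tag{3.9}$$

Next, let $\Xi_Q$ count the indices $j\le\lceil1/\varepsilon\rceil$ for which $z_j$ lies in the grid square $Q$ of side $\lceil\sqrt t\rceil$. From any starting point, the mean of $\Xi_Q$ is at most $b=C\log(1/\varepsilon)$, because $\|p_{it}\|_\infty\le C/(it)$. The Markov property gives the moment hypothesis of (3.8). Hence $\|\max_Q\Xi_Q\|_*\le C\log^2(1/\varepsilon)$. By (3.5),
$$\big\|\sup_xH_{\lceil1/\varepsilon\rceil}(x)\big\|_*\le C\gamma\log^4(1/\varepsilon).\tag{3.10}$$

Cut the path into pieces of $T$ steps, and the points $z_j$ into groups of $\lceil1/\varepsilon\rceil$. Each quantity in (3.7) is then bounded by a sum of at most $2k$ independent copies of the corresponding variable in (3.9) or (3.10). If each copy has norm at most $b$, the sum exceeds $x$ with probability at most $4^ke^{-x/b}$. By (3.2), each bound in (3.7) therefore fails with probability at most
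$$4^k\exp\big(-ck\,\varepsilon^{-1/4}/\log^4(1/\varepsilon)\big).\qquad∎$$

## 4. Replacing the range by a functional of the skeleton

**Proposition 9.** *For every $\delta>0$, the following event is negligible:*
$$\Big\{\Big|\frac{r_n-R_n}{\rho r_n}-\Psi(\theta*L)\Big|>\delta\Big\}.$$

*Proof.* **Step 1: an exact identity.** By (3.4), $\tilde h\le1$. Put
$$F_j=1-\prod_{j<l\le K}(1-\tilde h_l),\qquad U_j=1-1_{A_j^c}(1-F_j),\qquad f_j=1-1_{A_{j-1}^c}(1-F_j).$$
These functions are finitely supported. We have $U_0=F_0$, $U_K=1_{A_K}$ and
$$U_j-U_{j-1}=(1-f_j)(1_{W_j}-\tilde h_j).$$
Summing over $j$ and over $\mathbb Z^d$ gives
$$\sum_j|W_j|-|A_K|=\sum_x(H-F_0)(x)+\Delta,\qquad\Delta=\sum_j\langle f_j,1_{W_j}-\tilde h_j\rangle.\tag{4.1}$$

**Step 2: the main term.** Pointwise,
$$\big|F_j-(1-e^{-(H-H_j)})\big|\le\sum_l\tilde h_l^2.\tag{4.2}$$
By (3.4), the right side has supremum $o(\rho)$, and its sum over $x$ is at most $C_\varepsilon\sigma$.

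If $\rho'\sim\rho$, then $\rho^{-2}(\rho'v-1+e^{-\rho'v})=(1+o(1))\psi(v)$ uniformly for $v\in[0,\|\theta\|_\infty]$. The function $\psi$ is Lipschitz on this interval. Moreover, for every probability measure $L$,
$$\int\big|(\theta*L)(\lfloor ay\rfloor/a)-(\theta*L)(y)\big|\,dy\le C_\varepsilon/a .$$
Thus (3.1) and (3.6) give, uniformly over all paths,
$$\sum_x(H-F_0)(x)=\rho r_n\big(\Psi(\theta*L)+o(1)\big).$$
Also $0\le R_n-|A_K|\le K=o(K\sigma)$. By Lemma 6, it remains to prove that, outside a negligible event,
$$|\Delta|\le C\varepsilon^{1/12}K\sigma.\tag{4.3}$$

**Step 3: guessing $H$.** Lemma 5 does not apply directly, because $f_j$ depends on the future. By (4.2), however, it does so essentially only through $H$.

By (3.6), $H$ has Lipschitz constant at most $C_\varepsilon\rho/a$. Partition $\mathbb Z^d$ into cubic cells of side $\lfloor\eta a\rfloor$. Choose $\eta=\eta(\varepsilon)$ so small that, for every path, $H$ oscillates by at most $\varepsilon\rho$ on each cell. Since $\sum_xH(x)\le3\rho a^d$, the integers
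$$N_Q=\big\lfloor\min_QH/(\varepsilon\rho)\big\rfloor$$
have sum at most an integer $M=M(\varepsilon)$. Enlarge $M$ so that $B_j=\operatorname{supp}\tilde h_j$ always meets at most $M$ cells.

Label cells $1,2,\dots$ in order of discovery: first those meeting $B_1$, then the new ones meeting $B_2$, and so on. Break ties lexicographically. At most $MK$ labels are used, and the labels of the cells meeting $B_j$ are $\mathcal F_{j-1}$-measurable.

A *code* is a function $\kappa:\{1,\dots,MK\}\to\mathbb Z_{\ge0}$ with sum at most $M$. There are at most $(MK+1)^M=e^{o(k)}$ codes. For a fixed code $\kappa$, define
$$H_j^\kappa(x)=\begin{cases}\varepsilon\rho\,\kappa(\text{label of the cell of }x),&x\in B_j,\\0,&x\notin B_j,\end{cases}\qquad f_j^\kappa=1-1_{A_{j-1}^c}\,e^{-(H_j^\kappa-H_j)_+}.$$
Then $f_j^\kappa$ is $\mathcal F_{j-1}$-measurable.

Every path has a *true code*. It assigns $N_Q$ to the label of each discovered cell $Q$, and $0$ to unused labels. For the true code, $H-2\varepsilon\rho\le H^\kappa_j\le H$ on $B_j$. Hence, by (4.2),
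$$0\le f_j,\,f_j^\kappa\le1_{A_K}+\min(1,H),\qquad|f_j-f_j^\kappa|\le3\varepsilon\rho+\min(1,H)\,1_{B_j^c}.\tag{4.4}$$

**Step 4: the error term.** Discard the negligible event of Lemma 8. By (4.4), the true code then satisfies $[f_j^\kappa]_h\le2\varepsilon^{-1/4}\sigma$ for all $j$. Apply Lemma 5 to each fixed code, and take a union bound over the $e^{o(k)}$ codes. Outside a negligible event, the true code satisfies
$$\Big|\sum_j\langle f_j^\kappa,1_{W_j}-h_j\rangle\Big|\le2\varepsilon^{1/12}K\sigma.\tag{4.5}$$

By (3.4), $\langle1_{B_j^c},h_j\rangle\le\varepsilon r$. Apply Lemma 5 with $b=r$ to the functions $1$ and $1_{B_j^c}$. Outside a negligible event,
$$\sum_j|W_j|\le2Kr,\qquad\sum_j|W_j\setminus B_j|\le2\varepsilon^{1/3}Kr .$$
Together with (3.7) and (4.4), this gives
$$\sum_j\langle|f_j-f_j^\kappa|,1_{W_j}+h_j\rangle\le(9\varepsilon+3\varepsilon^{1/12})K\sigma.\tag{4.6}$$
Finally, (3.4), (3.7) and (4.4) give
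$$\sum_j\langle f_j,|h_j-\tilde h_j|\rangle\le(\varepsilon^{1/2}+\varepsilon^{3/4})K\sigma.\tag{4.7}$$
Adding (4.5)–(4.7) proves (4.3). ∎

## 5. Large deviations of the skeleton

If $\alpha=2$, then $\mathcal E(\phi)=\frac12\int\nabla\phi\cdot\Gamma_Y\nabla\phi$, where $\Gamma_Y$ is the covariance of $Y_1$. If $\alpha<2$, then
$$\mathcal E(\phi)=\frac12\iint(\phi(y+v)-\phi(y))^2\,\nu(dv)\,dy,$$
where $\nu$ is the Lévy measure. In both cases $\mathcal E\big(\sqrt{\phi_1^2+\phi_2^2}\big)\le\mathcal E(\phi_1)+\mathcal E(\phi_2)$.

Put $\tau=\alpha/d\in(0,1]$. Since $\Theta(\xi)\asymp|\xi|^\alpha$, the Gagliardo–Nirenberg inequality gives
$$\int|\phi|^{2+2\tau}\le C\,\mathcal E(\phi)\,\|\phi\|_2^{2\tau}.\tag{5.1}$$

**Lemma 10.** *On $(0,\beta_*)$, the function $J$ is finite, positive, nondecreasing and continuous. It is unchanged if the constraint $\|\phi\|_2=1$ is relaxed to $\|\phi\|_2\le1$.*

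*Proof.* Monotonicity is clear. Positivity follows from (5.1) and $\psi(v)\le v^{1+\tau}$.

The dilation $\phi_\lambda=\lambda^{1/2}\phi(\lambda^{1/d}\,\cdot)$ preserves the $L^2$ norm, and
$$\mathcal E(\phi_\lambda)=\lambda^\tau\mathcal E(\phi),\qquad\Psi(\phi_\lambda^2)=\lambda^{-1}\int\psi(\lambda\phi^2).$$
Letting $\lambda\to\infty$ proves finiteness.

If $\|\phi\|_2<1$, replace $\phi$ by $\big(\phi^2+(1-\|\phi\|_2^2)\zeta_\lambda^2\big)^{1/2}$, where $\zeta\in C_c^\infty$ and $\|\zeta\|_2=1$. Letting $\lambda\to0$ proves the last assertion.

In Regime II, dilation gives $J(\beta)=\beta J(1)$, which is continuous. In Regime I, for $\lambda>1$ and $M\ge1$,
$$\lambda^{-1}\psi(\lambda v)-\psi(v)\ge c_\lambda\min(v^2,1),\qquad\psi(v)\le M^2\min(v^2,1)+M^{-\tau}v^{1+\tau},$$
with $c_\lambda>0$. Let $\beta$ range over a compact subinterval of $(0,1)$. The second inequality and (5.1) show that near-minimisers satisfy $\int\min(\phi^4,1)\ge c>0$, uniformly in $\beta$. The first inequality then gives $J(\beta+cc_\lambda)\le\lambda^\tau J(\beta)$. Since $\lambda>1$ is arbitrary, $J$ is continuous. ∎

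**Proposition 11.** *Let $\beta\in(0,\beta_*)$. As $\varepsilon\to0$, both the upper and the lower limit in $n$ of $k^{-1}\log\mathbb P(\Psi(\theta*L)\ge\beta)$ tend to $-J(\beta)$.*

*Proof.* Let $P_s$ be the semigroup of $Y$. Put $y_j=z_j/a$ and $\Pi f(y)=\mathbb Ef(y+S_t/a)$. Since $S_t/a\Rightarrow Y_\varepsilon$, we have $\Pi f\to P_\varepsilon f$ uniformly whenever $f$ is bounded and uniformly continuous.

**Upper bound.** Fix $0<E<J(\beta)$. Let $\mathbb T=\mathbb R^d/N\mathbb Z^d$, where $N>4$ will be chosen independently of $\varepsilon$. Let $\bar L$ be the projection of $L$ to $\mathbb T$. Write $\Psi_{\mathbb T}$ and $\mathcal E_{\mathbb T}$ for the torus versions of $\Psi$ and $\mathcal E$. Since $\psi$ is superadditive,
$$\Psi(\theta*L)\le\Psi_{\mathbb T}(\theta*\bar L).$$

For continuous $f>0$ on $\mathbb T$, we have $\mathbb E\prod_{j\le K}f(y_{j+1})/\Pi f(y_j)=1$. Therefore
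$$\mathbb E\exp\Big(K\int\log\frac f{P_\varepsilon f}\,d\bar L\Big)\le e^{o(K)} .$$
The set $\mathcal C$ of probability measures $\mu$ on $\mathbb T$ with $\Psi_{\mathbb T}(\theta*\mu)\ge\beta$ is weakly compact. Chebyshev's inequality and a finite cover give
$$\limsup_n\frac1K\log\mathbb P(\bar L\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad I(\mu)=\sup_f\int\log\frac f{P_\varepsilon f}\,d\mu .$$
As $K\sim k/\varepsilon$, it suffices to show that, for small $\varepsilon$, no $\mu\in\mathcal C$ has $I(\mu)\le\varepsilon E$. Suppose that such a $\mu$ exists.

*Regularity of $\mu$.* On $\mathbb T$, the operator $P_\varepsilon$ has a bounded kernel. By bounded approximation, the supremum defining $I$ extends to Borel functions bounded away from $0$ and $\infty$. Taking $f=1+M1_B$ for a Lebesgue-null set $B$, and letting $M\to\infty$, shows that $\mu$ has a density $\phi^2$, with $\phi\ge0$.

Next take $f=\min(\phi,M)+\eta$ and use $\log v\ge1-1/v$. Letting $M\to\infty$ and then $\eta\to0$ gives
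$$\langle\phi,(1-P_\varepsilon)\phi\rangle\le I(\mu)\le\varepsilon E .$$
Put $\phi_1=P_{\varepsilon/2}\phi$ and $\phi_2=\phi-\phi_1$. Both $ve^{-v}$ and $(1-e^{-v/2})^2$ are at most $1-e^{-v}$. So Parseval's identity gives
$$\|\phi_1\|_2\le1,\qquad\mathcal E_{\mathbb T}(\phi_1)\le E,\qquad\|\phi_2\|_2^2\le\varepsilon E .$$

In Regime I, $\psi$ is convex and $1$-Lipschitz, so
$$\beta\le\Psi_{\mathbb T}(\theta*\phi^2)\le\Psi_{\mathbb T}(\phi^2)\le\Psi_{\mathbb T}(\phi_1^2)+2\sqrt{\varepsilon E}.$$
In Regime II, use $(\theta*\phi^2)^{1/2}\le(\theta*\phi_1^2)^{1/2}+(\theta*\phi_2^2)^{1/2}$. Taking $L^4(\mathbb T)$ norms and applying Young's inequality gives
$$(2\beta)^{1/4}\le\big(2\Psi_{\mathbb T}(\phi_1^2)\big)^{1/4}+\big(\|\theta\|_2\,\varepsilon E\big)^{1/2}.$$
The last term is $O(\varepsilon^{1/4})$. So in both regimes $\Psi_{\mathbb T}(\phi_1^2)\ge\beta-O(\varepsilon^{1/4})$.

*Unfolding.* We use IMS localisation. Fix a small $\delta>0$. Choose $\zeta\in C_c^\infty(\mathbb R^d)$ with $\sum_{m\in\mathbb Z^d}\zeta(\cdot-m)^2=1$, such that $\zeta=1$ on a subset of $[0,1)^d$ of measure at least $1-\delta$. For a shift $z$, let $\zeta_m(y)=\zeta((y-z)/N-m)$. Regard $\phi_1$ as a periodic function on $\mathbb R^d$, and put $\phi_3=\zeta_0\phi_1$.

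Then $\|\phi_3\|_{L^2(\mathbb R^d)}\le1$. By averaging over $z$, we can choose $z$ so that
$$\Psi(\phi_3^2)\ge(1-\delta)\Psi_{\mathbb T}(\phi_1^2).$$
Moreover,
$$\mathcal E(\phi_3)\le\mathcal E_{\mathbb T}(\phi_1)+C_\delta N^{-\alpha}.\tag{5.2}$$
For $\alpha=2$, this follows from the product rule and $\sum_m\zeta_m\nabla\zeta_m=0$. For $\alpha<2$, put $y'=y+v$ and integrate the identity
$$\sum_m\big((\zeta_m\phi_1)(y')-(\zeta_m\phi_1)(y)\big)^2=\big(\phi_1(y')-\phi_1(y)\big)^2+\phi_1(y)\phi_1(y')\sum_m\big(\zeta_m(y')-\zeta_m(y)\big)^2$$
against $\nu(dv)\,dy$, with $y$ in one period. The last sum is at most $C_\delta\min(1,|v|^2/N^2)$, whose $\nu$-integral is at most $C_\delta N^{-\alpha}$. This proves (5.2).

By Lemma 10, for small $\varepsilon$ we obtain
$$J((1-2\delta)\beta)\le E+C_\delta N^{-\alpha}.$$
If $\delta$ is chosen small and then $N$ large, this contradicts $E<J(\beta)$ and the continuity of $J$.

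**Lower bound.** Fix $E>J(\beta)$. The functional $\phi\mapsto\Psi(\phi^2)$ is continuous on $H^{\alpha/2}$, in which $C_c^\infty$ is dense. By Lemma 10 there is therefore a continuous $\phi\ge0$, with compact support $D$, such that
$$\|\phi\|_2=1,\qquad\Psi(\phi^2)>\beta,\qquad\mathcal E(\phi)<E .$$
After a translation, $\phi(0)>0$.

Since $P_\varepsilon\phi>0$, we have $\Pi\phi>0$ on $D$ for large $n$. Let $\tilde{\mathbb P}$ be the law under which $(y_j)$ is the Markov chain on $D$, started at $0$, with kernel $\tilde\Pi f=\Pi(\phi f)/\Pi\phi$. For $f\in C(D)$,
$$\tilde\Pi f\to\tilde Pf:=P_\varepsilon(\phi f)/P_\varepsilon\phi\quad\text{uniformly on }D.$$
The kernel $\tilde P$ is reversible for
$$\mu_\varepsilon=Z^{-1}\phi\,P_\varepsilon\phi\,dy,\qquad Z=\langle\phi,P_\varepsilon\phi\rangle\ge1-\varepsilon E .$$
By Doeblin's condition, $\mu_\varepsilon$ is its only invariant probability measure.

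The law of large numbers for bounded martingale differences gives $\int(f-\tilde\Pi f)\,dL\to0$ in $\tilde{\mathbb P}$-probability. So every limit in law of $L$ is almost surely $\tilde P$-invariant. Thus $L\to\mu_\varepsilon$ weakly, in $\tilde{\mathbb P}$-probability.

As $\varepsilon\to0$, we have $\theta*\mu_\varepsilon\to\phi^2$ in $L^1$. By Fatou's lemma, $\Psi(\theta*\mu_\varepsilon)>\beta$ for small $\varepsilon$. For such $\varepsilon$, it follows that $\tilde{\mathbb P}(\Psi(\theta*L)\ge\beta)\to1$.

The likelihood ratio of $\mathbb P$ to $\tilde{\mathbb P}$ is
$$\prod_{j\le K}\frac{\Pi\phi(y_j)}{\phi(y_{j+1})}\ge\frac{\phi(0)}{\|\phi\|_\infty}\exp\Big(-K\int\Big(\frac\phi{\Pi\phi}-1\Big)dL\Big).$$
The integral converges in $\tilde{\mathbb P}$-probability to $Z^{-1}-1\le\varepsilon E/(1-\varepsilon E)$. Hence
$$\liminf_n\frac1k\log\mathbb P(\Psi(\theta*L)\ge\beta)\ge-\frac E{1-\varepsilon E}.$$
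Let $\varepsilon\to0$ and then $E\downarrow J(\beta)$. ∎

**Proof of Proposition 4.** By Proposition 9, up to a negligible event, $\{r_n-R_n\ge\beta_n\rho r_n\}$ contains $\{\Psi(\theta*L)\ge\beta+2\delta\}$ and is contained in $\{\Psi(\theta*L)\ge\beta-2\delta\}$. Apply Proposition 11. Then let $\delta\to0$, using the continuity of $J$. ∎

## 6. Proofs of the theorems

### Proof of Theorem 3

In Regime I, $\Psi(\phi^2)=1-\int(1-e^{-\phi^2})$ whenever $\|\phi\|_2=1$. Apply Proposition 4 with $\beta_n=(1-u)/\rho$. The limit is finite and negative by Lemma 10. ∎

### Proof of Theorem 1

Put $u_n=m_n/r_n$. By passing to subsequences we may assume $u_n\to u\in[0,1]$. All the preceding arguments apply along subsequences. A linear change of variables of determinant one turns $\mathcal E(\phi)$ into $\frac{c_\Gamma}{4\pi}\|\nabla\phi\|_2^2$.

**Case $0<u<1$.** Use Regime I with $T=\lfloor r_n\rfloor$. Then $k\sim\log n/c_\Gamma$ and $J(1-u)=\frac{c_\Gamma}{4\pi}\chi(u)$. Proposition 4 and the continuity of $\chi$ give the claim.

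**Case $u=1$.** Take $T=\lfloor r_n/(1-u_n)\rfloor$. Then
$$\rho\sim1-u_n,\qquad k\sim(1-u_n)\log n/c_\Gamma .$$
The hypothesis on $m_n$ gives $k\to\infty$, so we are in Regime II. By dilation, $J(1)=\frac{c_\Gamma}{4\pi}\cdot2\mu_*$. Proposition 4 with $\beta=1$, together with (1.1), gives
$$\log\mathbb P(R_n\le m_n)\sim-\frac{\log n}{4\pi}\,2\mu_*(1-u_n)\sim-\frac{\log n}{4\pi}\chi(u_n).$$

**Case $u=0$.** By (1.1), we must show that
$$\log\mathbb P(R_n\le m_n)\sim-\frac{c_\Gamma\lambda_*}{4\pi}\,\frac n{m_n}.$$

For the upper bound, fix $v\in(0,1)$. Let $n'$ be the least integer with $vr_{n'}\ge m_n$. Then $n'\to\infty$, $r_{n'}\sim m_n/v$ and $n'=o(n)$. Cutting the path into pieces of length $n'$ and using the first case,
$$\log\mathbb P(R_n\le m_n)\le\lfloor n/n'\rfloor\log\mathbb P(R_{n'}\le vr_{n'})\sim-\frac{c_\Gamma}{4\pi}\,v\chi(v)\,\frac n{m_n}.$$
Now let $v\to0$ and use (1.1).

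For the lower bound, let $D$ be the open ellipse of area $1-\delta$ that is the image under $\Gamma^{1/2}$ of a centred disc. Its principal Dirichlet eigenvalue for $Y$ is $\lambda_D=c_\Gamma\lambda_*/(4\pi(1-\delta))$. For large $n$, the set $\sqrt{m_n}\,D$ contains at most $m_n$ lattice points. The standard eigenfunction expansion gives
$$\inf_{y\in\overline D/2}\mathbb P_y\big(Y[0,s]\subset D,\ Y_s\in D/2\big)\ge c\,e^{-\lambda_Ds}\qquad(s\ge1).$$
Fix $s$. By Donsker's theorem and compactness, for large $n$ the same bound holds, with $c/2$, for $\lfloor sm_n\rfloor$ steps of $S/\sqrt{m_n}$. Iterating it with the Markov property gives
$$\liminf_n\frac{m_n}n\log\mathbb P(R_n\le m_n)\ge-\lambda_D+s^{-1}\log(c/2).$$
Let $s\to\infty$ and then $\delta\to0$. ∎

### Proof of Theorem 2

Under (V), the case $b<c_\Gamma$ is contained in Theorem 1. The case $b\ge c_\Gamma$ follows by monotonicity, since $\chi(u)\to0$ as $u\uparrow1$.

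Suppose that (V) fails. If $X_1$ is supported on an affine line, then that line misses the origin, and $R_n=n$. So assume that it is not. We claim that, as $t\to\infty$,
$$\sup_x\sum_{t/2\le i<t}q_{t-1-i}\,p_i(x)=o(r_t/t),\qquad\frac{r_t\log t}t\to\infty.\tag{6.1}$$

*Infinite variance.* Let $\varphi$ be the characteristic function of $X_1$. Put $V=X_1-X_2$ and $\Gamma_M=\mathbb E[VV^{\mathsf T};|V|\le M]$. As $M\to\infty$, the trace of $\Gamma_M$ diverges, while its least eigenvalue is eventually bounded away from $0$. Thus $\det\Gamma_M\to\infty$.

For $|\xi|\le1/M$ we have $1-|\varphi(\xi)|^2\ge\frac13\,\xi\cdot\Gamma_M\xi$. The set $\{|\varphi|=1\}$ is a finite subgroup of the dual torus, and $|\varphi|$ is invariant under it. Fourier inversion therefore gives
$$\limsup_i\,i\|p_i\|_\infty\le C(\det\Gamma_M)^{-1/2},$$
with $C$ independent of $M$. Hence $\|p_i\|_\infty=o(1/i)$, which gives the first part of (6.1). It also gives $g_t=o(\log t)$. Since $r_t\ge t/g_t$ by (2.2), the second part follows.

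*Finite variance and nonzero mean.* The walk is transient, so $r_t\ge ct$. By the local limit theorem, uniformly in $x$ and $t/2\le i<t$,
$$p_i(x)\le Ct^{-1}e^{-c|x-i\mathbb EX_1|^2/t}+o(1/t).$$
The sum over these $i$ is $o(1)$, uniformly in $x$. This proves (6.1).

Now put $m=bn/\log n$ and fix $\varepsilon>0$. Take $t=\lfloor\varepsilon m\rfloor$ and $K=\lfloor n/t\rfloor\sim\log n/(b\varepsilon)$, and define $W_j$ and $A_j$ as in Section 3. Since $q_i$ is nonincreasing, (2.1) and (6.1) show that, on $\{|A_{j-1}|\le m\}$,
$$\mathbb E\big[|W_j\cap A_{j-1}|\ \big|\ \mathcal F_{j-1}\big]\le\sum_{i<t/2}q_{t-1-i}+m\cdot o(r_t/t)\le\big(\tfrac12+o(1)\big)r_t .$$
By (2.4), $\mathbb E|W_j|^2\le2r_t^2$. On the same event, the Paley–Zygmund inequality therefore gives, for large $n$,
$$\mathbb P\big(|W_j\setminus A_{j-1}|\ge r_t/4\ \big|\ \mathcal F_{j-1}\big)\ge1/40 .$$

Call $j\le K$ *good* if $|A_{j-1}|>m$ or $|W_j\setminus A_{j-1}|\ge r_t/4$. The number of good indices stochastically dominates a Binomial$(K,1/40)$ variable. On $\{R_n\le m\}$ this number is at most $4m/r_t$, which is $o(K)$ by (6.1). Hence, for an absolute constant $c>0$,
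$$\limsup_n\frac1{\log n}\log\mathbb P(R_n\le m)\le-\frac c{b\varepsilon}.$$
Letting $\varepsilon\to0$ completes the proof. ∎
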